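\documentclass[a4paper,10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ud}[1]{\overline{#1}}
\newcommand{\bidsn}{\textsc{bi-DSN}}
\newcommand{\bidsnK}{\textsc{bi-DSN}$_{\K}$}
\newcommand{\bidsnP}{\textsc{bi-DSN}$_{\textsc{Planar}}$}
\newcommand{\biscss}{\textsc{bi-SCSS}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\tw}{tw}

\title{Single-Exponential Approximation Schemes for\\ Bidirected Steiner Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \textsc{Directed Steiner Network} problem asks for a cheapest subgraph of a weighted digraph that contains a path for each of a given set of demand pairs on $k$ terminals. For bidirected inputs, Chitnis, Feldmann and Manurangsi showed how to come within a factor $1+\eps$ of the cheapest planar solution in $2^{O(k^2)}n^{2^{O(1/\eps)}}$ time. We reduce the runtime to $2^{O(k)}n^{O(1/\eps)}$, and we allow any proper minor-closed class in place of the planar graphs.

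An exponent $o(1/\eps)$ would yield a $q^{o(\ell)}$ time algorithm for $\ell$-SUM on lists of length $q$. Moreover, the best exponent in the planar case agrees, up to constant factors, with the best exponent for approximating planar constraint satisfaction problems.

Our methods also solve \textsc{Strongly Connected Steiner Subgraph} on bidirected graphs in $2^{O(k)}n^{O(1)}$ time, and give a $4/3$-approximation for arbitrary demands within the same time bound. Finally, we prove that computing the optimum is W[1]-hard even if the bidirected input graph is planar.
\end{abstract}

\section{Introduction}

An instance of \textsc{Directed Steiner Network} (DSN) consists of a directed graph $G$ on $n$ vertices with non-negative arc weights, and a set $\mathcal D$ of ordered vertex pairs called \emph{demands}. A \emph{solution} is a subgraph with an $s\to t$ path for every $(s,t)\in\mathcal D$, and we seek one of least total weight. The endpoints of the demands form the set $R$ of \emph{terminals}, and our parameter is $k=|R|$. Since $k\le 2|\mathcal D|$, our upper bounds also hold for the parameter $|\mathcal D|$.

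DSN can be solved in $n^{O(|\mathcal D|)}$ time~\cite{FR}, but it is W[1]-hard~\cite{GNS}. Chitnis, Feldmann and Manurangsi~\cite{CFM} found two restrictions that together make it amenable to parameterized approximation.
\begin{itemize}
\item The input is \emph{bidirected}: each arc has a reverse arc of the same weight. The resulting problem is \bidsn. The two arcs of such a pair are paid for separately.
\item The output is compared only to solutions whose underlying undirected graph lies in a class $\K$. This gives the problem \bidsnK. Thus an $\alpha$-approximation is any solution costing at most $\alpha$ times the cheapest solution in $\K$. It need not lie in $\K$ itself.
\end{itemize}
If $\K$ is closed under subgraphs and the input lies in $\K$, the comparison is with the true optimum. For the class of planar graphs the problem is called \bidsnP. It contains \textsc{Steiner Tree} in arbitrary graphs.

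The main theorem of~\cite{CFM} is a $(1+\eps)$-approximation for \bidsnP{} that runs in $2^{O(k^2)}n^{2^{O(1/\eps)}}$ time. The same paper shows that the exponent of $n$ must depend on $\eps$ unless FPT${}={}$W[1]. It asks whether the dependence on $\eps$ can be improved, and whether the scheme extends to minor-closed classes. We know of no later progress on these questions, and we answer both affirmatively.

\subsection{Our results}

\paragraph{Bidirected inputs with minor-free solutions.}
A minor-closed class is \emph{proper} if it does not contain all graphs. Our main result is the following.

\begin{thm}\label{thm:scheme}
Let $\K$ be a proper minor-closed class. For every $0<\eps\le1$, a $(1+\eps)$-approximation for \bidsnK{} can be computed deterministically in $2^{O(k)}n^{O(1/\eps)}$ time. Only the constant in the exponent of $n$ depends on $\K$.
\end{thm}

Can the exponent be lowered further? The quantitative lower bounds in~\cite{CFM} assume the Exponential Time Hypothesis (ETH) or its gap version, and refutations of ETH have recently been announced (see~\cite{OpenAI,KPSXZ}). We use neither the hypothesis nor its refutation, and state our lower bounds as reductions. In $\ell$-SUM we are given $\ell$ lists, each of at most $q$ integers of absolute value at most $2^q$. The task is to pick one number per list so that the sum is zero.

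\begin{thm}\label{thm:sum}
Let $\ell\ge2$ and $\eps=1/(432\ell)$. If \bidsnP{} has a $(1+\eps)$-approximation in $f(k)n^{g}$ time, then $\ell$-SUM has a bounded-error randomized algorithm with runtime $f'(\ell)q^{O(g+1)}$, where the hidden constant is absolute.
\end{thm}

So a scheme with runtime $f(k,\eps)n^{o(1/\eps)}$ would solve $\ell$-SUM in $f'(\ell)q^{o(\ell)}$ time. By grouping items, it would solve \textsc{Subset Sum} on $N$ items in $O(2^{\eta N})$ time for every $\eta>0$. We are not aware of such algorithms.

The best exponent can also be characterized without any hypothesis. The input of the problem \emph{$\delta$-CSP} is a satisfiable binary constraint satisfaction problem with $m$ variables and domains of size at most $q$. Its constraint graph is planar with maximum degree at most $4$, and its variables have non-negative weights. The task is to find a set $X$ of variables carrying at most a $\delta$-fraction of the total weight, and an assignment satisfying all constraints that avoid $X$. Baker's method~\cite{Baker} does this in $q^{O(1/\delta)}m^{O(1)}$ time.

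\begin{thm}\label{thm:equiv}
Let $0<\eps,\delta\le 1$.
\begin{enumerate}
\item[(a)] If \bidsnP{} has a $(1+\eps)$-approximation in $f(k)n^g$ time, then $(216\eps)$-CSP can be solved in $f'(m)q^{2g+O(1)}$ time.
\item[(b)] If $\delta$-CSP can be solved in $f(m)q^g$ time, then \bidsnP{} has a $(1+O(\delta))$-approximation in $f'(k,\delta)n^{g+O(1)}$ time.
\end{enumerate}
\end{thm}

Hence the exponent $O(1/\eps)$ can be beaten for \bidsnP{} if and only if Baker's exponent can be beaten for $\delta$-CSP, allowing an arbitrary factor that depends on the parameter in both cases.

\paragraph{Optimum solutions.}
We also speed up and extend the exact algorithm of~\cite{CFM}.

\begin{thm}\label{thm:exact}
For every proper minor-closed class $\K$, \bidsnK{} can be solved exactly in $2^{O(k)}n^{O(\sqrt k)}$ time. If $\K$ has bounded treewidth, then $2^{O(k)}n^{O(1)}$ time suffices.
\end{thm}

A minor-closed class of unbounded treewidth contains all planar graphs~\cite{RS}, so the lower bounds for \bidsnP{} apply to every such class. The hard instances in~\cite{CFM} are not themselves planar, and the complexity for planar inputs was left open there. We settle it.

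\begin{thm}\label{thm:planar}
\bidsn{} on planar input graphs is \textup{W[1]}-hard, parameterized by the number of terminals or by the number of demands.
\end{thm}

\paragraph{Bidirected inputs with unrestricted solutions.}
When the demands require $R$ to be strongly connected, \bidsn{} is called \biscss. The next theorem confirms the conjecture from~\cite{CFM} that this case has a single-exponential algorithm. It also beats the factor $2$ obtained there for general demands, which was posed as another open question.

\begin{thm}\label{thm:scss}
In $2^{O(k)}n^{O(1)}$ time one can solve \biscss{} exactly, and one can compute a $4/3$-approximation for \bidsn.
\end{thm}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c|c}
problem & approx. & in \cite{CFM} & here\\ \hline\hline
\bidsnP & $1+\eps$ & $2^{O(k^2)}n^{2^{O(1/\eps)}}$ & $2^{O(k)}n^{O(1/\eps)}$\\
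\bidsnK, $\K$ proper minor-closed & $1+\eps$ & open & $2^{O(k)}n^{O(1/\eps)}$\\
\bidsnP & exact & $2^{O(k^{3/2}\log k)}n^{O(\sqrt k)}$ & $2^{O(k)}n^{O(\sqrt k)}$\\
\bidsn, planar input & exact & FPT status open & W[1]-hard\\
\biscss & exact & $4^{k^2+O(k)}n^{O(1)}$ & $2^{O(k)}n^{O(1)}$\\
\bidsn, time $2^{O(k)}n^{O(1)}$ & & factor $2$ & factor $4/3$
\end{tabular}
\caption{Comparison with the previous bounds.}
\end{table}

\subsection{Our techniques}

\paragraph{Approximation scheme.}
Following Borchers and Du~\cite{BD}, the scheme in~\cite{CFM} cuts a solution into pieces with few terminals and connects the cut vertices to nearby terminals. Such pieces need $2^{\Omega(1/\eps)}$ terminals even for trees~\cite{BD}, which explains the old exponent. We keep the idea of sending cut vertices to terminals, but we cut only until the non-terminals induce a graph of treewidth $O(1/\eps)$. This is Baker's shifting technique, applied to the unknown solution.

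To pay for the cuts we bound $\sum_v\deg(v)\,d(v,R)$ by a constant times the cost of the solution. For solutions of maximum degree $3$, such a bound is proved in~\cite[Section~4]{CFM}. Reducing the degrees can create new minors, which was the obstacle to minor-closed classes. We prove the bound for arbitrary degrees by integrating over the distance from $R$.

\paragraph{Exact algorithms.}
The terminals may now take part in arbitrary cycles, and listing their reachability patterns is too expensive. We treat the bridges of the solution as in the Dreyfus--Wagner algorithm~\cite{DW}, so that only strong connectivity has to be verified elsewhere. For this we adapt the rank-based and determinant methods of Bodlaender et al.~\cite{BCKN}. Pairs of in- and out-arborescences were used for single-exponential algorithms before, by Fomin et al.~\cite{FLPS} and by Jabal Ameli et al.~\cite{JKNW}.

\paragraph{Lower bounds.}
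Our reductions use one gadget, a relative of the uniqueness gadget of~\cite{CFM}. Grid problems that tolerate a few errors were introduced for lower bounds on approximation schemes by Marx~\cite{Marx}; see also~\cite{CKO}. Those reductions start from a problem with a gap. Ours starts from an exact problem and creates the gap by checking a sum modulo a different random prime in each row. Fingerprinting protocols were used to create gaps from $\ell$-SUM by Karthik, Laekhanukit and Manurangsi~\cite{KLM}.

\subsection{Related work}

Feldmann and Marx~\cite{FM} compute the cheapest DSN solution of treewidth $\tau$ in any digraph in $2^{O(|\mathcal D|\tau\log\tau)}n^{O(\tau)}$ time. For bidirected inputs, Theorem~\ref{thm:dp} below lowers the first factor to $2^{O(k)}$ and restricts only the treewidth of the non-terminal part. Exact algorithms and lower bounds for planar digraphs that need not be bidirected appear in~\cite{CFHM,GKMS}. The structure of cheapest $2$-connected networks in a metric, on which Theorem~\ref{thm:scss} draws, was described by Monma, Munson and Pulleyblank~\cite{MMP}.

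\subsection{Organization of the paper}

Section~\ref{sec:structure} describes the structure of solutions. Section~\ref{sec:scheme} derives Theorem~\ref{thm:scheme} from a dynamic program, which is presented in Section~\ref{sec:exact} together with Theorems~\ref{thm:exact} and~\ref{thm:scss}. Section~\ref{sec:lb} proves Theorems~\ref{thm:sum}, \ref{thm:equiv} and~\ref{thm:planar}, and Section~\ref{sec:open} lists open questions.

\section{Structural properties of solutions to \bidsn}\label{sec:structure}

We assume that $G$ is connected, as its components can be treated separately, and that the two ends of each demand are distinct. Runtimes omit a polynomial in the encoding length of the weights. The shortest-path distance in $G$, which is symmetric, is denoted by $d$.

\subsection{Networks and cuts}

A \emph{network} is a loopless undirected multigraph $Q$ with $R\subseteq V(Q)\subseteq V(G)$. Its edges need not be edges of $G$, and its cost is $\sum_{uv\in E(Q)}d(u,v)$, counted with multiplicity. We write $\ud Q$ for the underlying simple graph, and $\partial_Q(U)$ for the multiset of edges with exactly one end in $U$.

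A network is \emph{feasible} if some orientation of it contains an $s\to t$ path for every demand $(s,t)$. Forgetting the directions of a solution gives a feasible network of no larger cost with the same underlying simple graph. Conversely, replacing the arcs of a feasible orientation by shortest paths gives a solution of no larger cost.

For $S\subseteq R$ let $\rho(S)\in\{0,1,2\}$ count how many of the following hold: some demand goes from $S$ to $R\setminus S$; some demand goes from $R\setminus S$ to $S$. The \emph{$2$-edge-connected components} of $Q$ are the components left after deleting all bridges. Each has a strongly connected orientation, by Robbins' theorem~\cite{Robbins}. The next lemma restates in terms of cuts the reorientation argument of~\cite[Section~2]{CFM}.

\begin{lem}\label{lem:cut}
A network $Q$ is feasible if and only if $|\partial_Q(U)|\ge\rho(U\cap R)$ for all $U\subseteq V(Q)$.
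\end{lem}
\begin{proof}
The condition is clearly necessary. If it holds, then the ends of every demand lie in one component, and the demands separated by any one bridge all cross it in the same direction. Orient each bridge in that direction, and orient each $2$-edge-connected component strongly.
\end{proof}

\subsection{Reduced networks}

A feasible network is \emph{reduced} if deleting any edge makes it infeasible and every non-terminal has at least three distinct neighbours. A simple graph is \emph{chordless} if none of its cycles has a chord.

\begin{lem}\label{lem:reduce}
For every feasible network $Q_0$ there is a reduced network $Q$ such that $\cost(Q)\le\cost(Q_0)$ and $\ud Q$ is a minor of $\ud{Q_0}$. In any reduced network $Q$, edges have multiplicity at most $2$ and $\ud Q$ is chordless.
\end{lem}
\begin{proof}
Apply two operations exhaustively. The first deletes an edge if this preserves feasibility. The second removes a non-terminal $v$ with at most two neighbours, as follows. Fix a feasible orientation, add an arc $uu'$ for each pair of distinct vertices $u,u'$ with arcs $uv$ and $vu'$, and delete $v$. At most two arcs are added, and they shortcut edge-disjoint paths. Both operations keep the network feasible, do not raise its cost, pass to a minor of the simple graph, and decrease the number of vertices plus edges.

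If an edge $e$ is a chord or has two parallel copies, then its ends are joined by two edge-disjoint paths avoiding $e$. Every cut containing $e$ then has two other edges, so $e$ can be deleted by Lemma~\ref{lem:cut}.
\end{proof}

A $2$-connected chordless graph is minimally $2$-connected, and for such graphs we have a classical result.

\begin{thm}[Dirac~\cite{Dirac}, Plummer~\cite{Plummer}; see also~\cite{Mader}]\label{thm:dirac}
A $2$-connected chordless graph has at least three vertices of degree $2$, and its other vertices induce a forest.
\end{thm}

\begin{lem}\label{lem:sparse}
A chordless graph $H$ with $b$ vertices of degree at most $2$ has at most $12b$ edges.
\end{lem}
\begin{proof}
We may assume that $H$ is connected and has an edge. For a connected graph let $\mu=|E|-|V|+1$. This quantity is additive over blocks. For a block $B$ of $H$, let $T_B$ be the set of vertices of degree at most $2$ in $B$.

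If $B$ is $2$-connected, then it is a cycle or arises from the non-empty forest $B-T_B$ by adding $|T_B|\ge 3$ vertices and at most $2|T_B|$ edges. Hence $\mu(B)\le|T_B|\le3(|T_B|-2)$. The bound $\mu(B)\le3(|T_B|-2)$ also holds if $B$ is a single edge.

Suppose $H$ has $\beta$ blocks. It has at most $\beta-1$ cut vertices, so its block tree has at most $2\beta-2$ edges. A vertex of $T_B$ that is not a cut vertex lies in only one block and has degree at most $2$ in $H$. Thus $\sum_B|T_B|\le b+2\beta$, which gives $\mu(H)\le3b$. Counting degrees, $|V(H)|\le b+\frac23|E(H)|$. Therefore $|E(H)|\le|V(H)|+3b\le4b+\frac23|E(H)|$.
\end{proof}

\begin{crl}\label{crl:sparse}
Let $Q$ be a reduced network. Then $\ud Q$ has at most $12k$ edges, and every $Z\subseteq V(Q)\setminus R$ satisfies $\sum_{v\in Z}\deg_Q(v)\le49\,|\partial_Q(Z)|$.
\end{crl}
\begin{proof}
Only terminals have degree at most $2$ in $\ud Q$, which gives the first bound. A vertex of degree at most $2$ in the chordless graph $\ud Q[Z]$ has a neighbour outside $Z$. So $\ud Q[Z]$ has at most $12|\partial_Q(Z)|$ edges, each of multiplicity at most $2$ in $Q$. The degree sum is thus at most $48|\partial_Q(Z)|+|\partial_Q(Z)|$.
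\end{proof}

\section{An approximation scheme for \bidsnK}\label{sec:scheme}

Theorem~\ref{thm:scheme} has a structural part and an algorithmic part.

\begin{thm}\label{thm:structure}
Let $\K$ be a proper minor-closed class and let $0<\eps\le1$. If $N$ is a solution in $\K$, then there is a feasible network $Q'$ with $\cost(Q')\le(1+\eps)\cost(N)$ and $\tw(Q'-R)\le c_\K\lceil49/\eps\rceil$. Here $c_\K$ depends only on $\K$.
\end{thm}

\begin{thm}\label{thm:dp}
Given an instance of \bidsn{} and an integer $\tau\ge1$, one can compute in $2^{O(k)}n^{O(\tau)}$ time a solution that costs no more than any feasible network $Q$ with $\tw(Q-R)\le\tau$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:scheme}]
Run the algorithm of Theorem~\ref{thm:dp} with $\tau=c_\K\lceil49/\eps\rceil$, and apply Theorem~\ref{thm:structure} to the cheapest solution in $\K$.
\end{proof}

We prove Theorem~\ref{thm:dp} in Section~\ref{sec:exact}. For Theorem~\ref{thm:structure} we need two ingredients. The first says that moving \emph{all} vertices of a reduced network to terminals would raise its cost by only a constant factor.

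\begin{lem}\label{lem:distance}
Every reduced network $Q$ satisfies $\sum_{v\in V(Q)}\deg_Q(v)\,d(v,R)\le49\cost(Q)$.
\end{lem}

The second is a quantitative form of a theorem of DeVos et al.~\cite{DeVos}.

\begin{thm}[Demaine, Hajiaghayi and Kawarabayashi~\cite{DHK}]\label{thm:dhk}
For every proper minor-closed class $\K$ there is an integer $c_\K\ge1$ with the following property. For every $p\ge1$, the vertices of any graph in $\K$ can be partitioned into $p+1$ sets such that deleting any one of them leaves a graph of treewidth at most $c_\K p$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
By Lemma~\ref{lem:reduce} there is a reduced network $Q$ with $\ud Q\in\K$ and $\cost(Q)\le\cost(N)$. Apply Theorem~\ref{thm:dhk} to $\ud Q-R$ with $p=\lceil49/\eps\rceil$. By Lemma~\ref{lem:distance}, one of the sets, say $X$, satisfies
\[
\sum_{v\in X}\deg_Q(v)\,d(v,R)\le\eps\cost(Q).
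\]
Obtain $Q'$ by identifying each $v\in X$ with a terminal nearest to it and discarding loops. Paths of a feasible orientation of $Q$ become walks, so $Q'$ is feasible. By the triangle inequality, the cost grows by at most the displayed sum. Finally $Q'-R=Q-R-X$, which has treewidth at most $c_\K p$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:distance}]
For $r\ge0$, the set $Z_r=\{v\in V(Q): d(v,R)>r\}$ contains no terminal. By Corollary~\ref{crl:sparse},
\begin{align*}
\sum_v\deg_Q(v)\,d(v,R)&=\int_0^\infty\sum_{v\in Z_r}\deg_Q(v)\,dr\le49\int_0^\infty|\partial_Q(Z_r)|\,dr\\
&=49\sum_{uv\in E(Q)}|d(u,R)-d(v,R)|\le49\cost(Q).\qedhere
\end{align*}
\end{proof}

\section{Computing optimum solutions in bidirected graphs}\label{sec:exact}

\subsection{A single-exponential dynamic program}

We now prove Theorem~\ref{thm:dp}. An \emph{item} is a tuple $(S,Y,D,c)$, where
\begin{itemize}
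\item $S\subseteq R$ is the set of terminals attached so far,
\item $Y\subseteq V(G)$ is a non-empty \emph{boundary} with $|Y\setminus R|\le\tau+1$,
\item $D$ is a digraph on $Y$ without loops or parallel arcs (antiparallel arcs are allowed), and
\item $c\ge0$ is a cost.
\end{itemize}
The \emph{start items} are $(\{v\}\cap R,\{v\},\emptyset,0)$ for every vertex $v$, and $(\emptyset,\{u,v\},\{uv\},d(u,v))$ for every ordered pair of distinct vertices $u,v$. Further items are derived by three rules.
\begin{description}
\item[Join.] From $(S_1,Y_1,D_1,c_1)$ and $(S_2,Y_2,D_2,c_2)$ derive $(S_1\cup S_2,Y_1\cup Y_2,D_1\cup D_2,c_1+c_2)$, provided that the new boundary obeys the size limit.
\item[Forget.] From $(S,Y,D,c)$ derive $(S,Y\setminus\{v\},D/v,c)$, provided that $v$ has an in-neighbour and an out-neighbour in $D$. Here $D/v$ arises by deleting $v$ and adding an arc $xy$ for each path $x\to v\to y$ of $D$ with $x\ne y$.
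\item[Move.] From $(S,\{u\},\emptyset,c)$ derive $(S,\{v\},\emptyset,c+\rho(S)d(u,v))$, for any vertex $v$.
\end{description}
An item is \emph{final} if $S=R$ and $|Y|=1$.

\begin{lem}\label{lem:sound}
Along with each derived item $(S,Y,D,c)$ one can maintain a subgraph $F\subseteq G$ of cost at most $c$, such that $F$ is a solution whenever the item is final.
\end{lem}
\begin{proof}
We keep two invariants, allowing paths of length zero.
\begin{enumerate}
\item $F$ has an $x\to y$ path for each arc $xy$ of $D$.
\item Let $(s,t)$ be a demand for which $F$ has no $s\to t$ path. If $s\in S$, then $F$ has a path from $s$ to $Y$. If $t\in S$, then $F$ has a path from $Y$ to $t$.
\end{enumerate}
For a start item, $F$ is a single vertex or a shortest path. For Join we take the union. For Forget we keep $F$, since paths ending or starting at $v$ extend to a neighbour of $v$ in $D$.

If $Y=\{u\}$, the second invariant implies that all demands with both ends in $S$ are satisfied, via $u$ if necessary. This proves the assertion about final items. It also shows that Move only needs to care for demands with exactly one end in $S$. We add a shortest $u\to v$ path if some demand leaves $S$, and a shortest $v\to u$ path if some demand enters $S$. These cost $\rho(S)d(u,v)$ in total and restore the invariant.
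\end{proof}

\begin{lem}\label{lem:complete}
If $Q$ is a feasible network with $\tw(Q-R)\le\tau$, then a final item of cost at most $\cost(Q)$ can be derived with at most $3n^2$ applications of the rules.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:cut} we may assume that edges have multiplicity at most $2$. Contracting the $2$-edge-connected components of $Q$ gives a forest, and we root each of its trees. For a $2$-edge-connected component $C$, let $Q_C$ be the subgraph induced by $C$ and its descendants, and let $S_C=R\cap V(Q_C)$. We show by induction that for each $r\in V(C)$, an item $(S_C,\{r\},\emptyset,c)$ with $c\le\cost(Q_C)$ can be derived.

Consider a child $C'$ of $C$, attached by a bridge $u'u$ with $u\in V(C)$. Lemma~\ref{lem:cut} gives $\rho(S_{C'})\le1$. So induction and one Move yield an item with terminal set $S_{C'}$, boundary $\{u\}$ and cost at most $\cost(Q_{C'})+d(u',u)$. Form a collection consisting of these items, the start items of the vertices of $C$, and the start items of the arcs in a strongly connected orientation of $C$. The costs in the collection sum to at most $\cost(Q_C)$, and its terminal sets have union $S_C$. The union of its digraphs is strongly connected.

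Take a tree decomposition of $C-R$ of width at most $\tau$, add $R\cap V(C)$ to every bag, and root it at a bag containing $r$. Assign each item of the collection to a bag that contains its boundary. Process the bags bottom-up. At each bag, join the items assigned to it and those passed up by its children. Then forget the boundary vertices missing from the parent bag, and pass the result up. At the root, forget all vertices but $r$.

All boundaries lie within bags, so the size limit is respected. We claim that the union of the digraphs of the current items stays strongly connected on the unforgotten vertices of $C$. Join does not change this union. When $v\ne r$ is about to be forgotten, all items having $v$ in their boundary have been joined into one. As the union is strongly connected and also contains $r$, this item has an arc into $v$ and an arc out of $v$. So Forget applies, and it preserves strong connectivity. This completes the induction.

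For each root $C$ we have $\rho(S_C)=0$. The items of the roots can thus be moved to a common vertex for free and joined into a final item. In total we used at most $n^2$ start items, so fewer than $n^2$ Joins, and at most $n$ Forgets and $n$ Moves.
\end{proof}

There are too many digraphs $D$ to store them all. Say that a digraph $D^*$ on $Y$ \emph{completes} $D$ if $D\cup D^*$ is strongly connected. A set $\A$ of items \emph{represents} an item $(S,Y,D,c)$ if, for every $D^*$ completing $D$, it contains an item $(S,Y,D',c')$ such that $c'\le c$ and $D^*$ completes $D'$. Note that if $\A'$ represents every member of $\A$, then it represents every item that $\A$ represents.

\begin{lem}\label{lem:rank}
Let $\A$ be a set of items with the same $S$ and $Y$. In time polynomial in $|\A|$ and $2^{|Y|}$, one can find a subset of size at most $16^{|Y|}$ that represents every member of $\A$.
\end{lem}
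\begin{proof}
Fix $r\in Y$. For a digraph $D$ on $Y$, take its out-degree and in-degree Laplacians and delete row and column $r$ from both. Let $L(D)$ be the block-diagonal matrix formed by the two results. By the directed matrix-tree theorem~\cite{Tutte}, $\det(L(D)+L(D^*))$ is the product of the numbers of spanning in-arborescences and out-arborescences rooted at $r$ in the multigraph $D+D^*$. So it is non-zero exactly when $D^*$ completes $D$. Moreover,
\[
\det(L(D)+L(D^*))=\sum_{|I|=|J|}\pm\det L(D)_{I,J}\cdot\det L(D^*)_{I^c,J^c},
\]
where $I,J$ range over sets of rows and columns, and the signs depend only on $I$ and $J$. For fixed $D^*$, this is a linear function of the vector $\phi(D)$ of all minors of $L(D)$, including the empty one. This vector has at most $16^{|Y|}$ integer entries of $O(|Y|\log|Y|)$ bits each.

Scan $\A$ in order of non-decreasing cost, and keep an item if its vector is not in the rational span of the vectors kept before. The vector of any item is then a linear combination of the vectors of kept items of no larger cost. If a linear function is non-zero on it, then it is non-zero on one of those.
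\end{proof}

\begin{lem}\label{lem:rules}
Suppose $\A$ represents the premises of an application of a rule. Then the items derivable from $\A$ in one step represent its conclusion.
\end{lem}
\begin{proof}
For Move this is immediate, because the empty digraph completes every item with $|Y|=1$.

For Forget, let $D^*$ complete $D/v$. With $v$ added as an isolated vertex, $D^*$ completes $D$. So $\A$ has an item of no larger cost whose digraph $D'$ is completed by $D^*$. Since $D^*$ has no arcs at $v$, the vertex $v$ has an in-neighbour and an out-neighbour in $D'$. Hence Forget applies to $D'$, and $D^*$ completes $D'/v$.

For Join, let $D^*$ complete $D_1\cup D_2$. Let $D_1^*$ be the digraph on $Y_1$ having an arc $xy$ whenever $D_2\cup D^*$ has an $x\to y$ path. It completes $D_1$, and so it completes the digraph $D_1'$ of an item in $\A$ with the same $S_1,Y_1$ and no larger cost. Thus $Y_1$ lies in one strong component of $D_1'\cup D_2\cup D^*$. Every other vertex has paths to and from $Y_1$ in $D_2\cup D^*$, since shortest such paths in $D_1\cup D_2\cup D^*$ use no arc of $D_1$. Hence $D^*$ completes $D_1'\cup D_2$. Now replace $D_2$ in the same way, and join the two replacements.
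\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dp}]
Begin with the start items and perform $3n^2$ rounds. In each round, add all items derivable in one step, and then apply Lemma~\ref{lem:rank} for each pair $(S,Y)$. By Lemma~\ref{lem:rules}, after $i$ rounds the stored set represents every item derivable with at most $i$ applications of the rules. By Lemma~\ref{lem:complete}, in the end it contains a final item of cost at most $\cost(Q)$. We output the subgraph that Lemma~\ref{lem:sound} associates with the cheapest final item.

There are at most $4^k(n+1)^{\tau+1}$ pairs $(S,Y)$, and at most $16^{k+\tau+1}$ items are kept for each. A round takes time polynomial in these numbers, and the bit length of the costs stays polynomial. The total time is $2^{O(k)}n^{O(\tau)}$.
\end{proof}

\subsection{Algorithms for \bidsnK, \biscss{} and \bidsn}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
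Apply Lemma~\ref{lem:reduce} to the cheapest solution in $\K$. By Corollary~\ref{crl:sparse}, the resulting graph $\ud Q\in\K$ has $O(k)$ vertices. A $K_h$-minor-free graph on $m$ vertices has treewidth $O(h^{3/2}\sqrt m)$~\cite{AST}. So Theorem~\ref{thm:dp} applies with $\tau=O(\sqrt k)$, and with constant $\tau$ if $\K$ has bounded treewidth.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scss}]
We use the standard way of removing cut vertices. Let a $2$-edge-connected multigraph be the union of parts $Q_1,Q_2$ that share only the vertex $v$ and have at least two vertices each. Orient it strongly. Replace an arc $uv$ of $Q_1$ and an arc $vu'$ of $Q_2$ by the arc $uu'$. The result is still strongly connected, since $Q_1-uv$ has a $v\to u$ path and $Q_2-vu'$ has a $u'\to v$ path. It has fewer edges and no larger cost.

For \biscss, take a cheapest feasible network $Q$ with the least number of vertices plus edges. By the proof of Lemma~\ref{lem:reduce} it is reduced. By Lemma~\ref{lem:cut} all terminals lie in one $2$-edge-connected component, which must be all of $Q$. By the above, $Q$ has no cut vertex. So $\ud Q$ is a single edge, or it is $2$-connected and chordless. Non-terminals have degree at least $3$ in $\ud Q$, so $\ud Q-R$ is a forest by Theorem~\ref{thm:dirac}. (Compare~\cite[Section~5]{CFM}.) Theorem~\ref{thm:dp} with $\tau=1$ now finds an optimum.

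For \bidsn, take a cheapest feasible network. Each $2$-edge-connected component with at least three vertices can be made $2$-connected as above. In a finite metric, the cheapest Hamiltonian cycle costs at most $4/3$ times the cheapest $2$-connected spanning subgraph~\cite{MMP}. Replace each such component by this cycle on its vertices. The network stays feasible and now has treewidth at most $2$, so we can use Theorem~\ref{thm:dp} with $\tau=2$.
\end{proof}

\section{Runtime lower bounds}\label{sec:lb}

We describe bidirected graphs by their undirected edges. Each edge stands for two opposite arcs of the given weight.

\subsection{Constructing a ``wire'' gadget}

In a \emph{wired instance}, the vertices are partitioned into \emph{junctions}, which contain no terminals, and \emph{columns}, which contain one terminal each. The columns are grouped into at least two \emph{wires}. A wire is a sequence of four columns $C_1,\dots,C_4$ running between two distinct junctions $C_0$ and $C_5$. Every edge that does not lie inside a junction or column joins $C_i$ to $C_{i+1}$ for some wire and some $0\le i\le4$. These edges are the \emph{links} of the wire, and $E_i$ is the set of links between $C_i$ and $C_{i+1}$.

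The terminals of $C_1$ and $C_3$ are \emph{sources}, and those of $C_2$ and $C_4$ are \emph{sinks}. There is a demand from every source of the instance to every sink of the instance.

\begin{lem}\label{lem:wire}
Let $N$ be a solution to a wired instance.
\begin{enumerate}
\item[(a)] $N$ has at least five arcs on the links of each wire. We call the wire \emph{tight} if it has exactly five.
\item[(b)] In a tight wire, $N$ has exactly one arc $e_i$ on each $E_i$. For $1\le i\le4$, the terminal of $C_i$ and the ends of $e_{i-1}$ and $e_i$ in $C_i$ lie in one weak component of $N[C_i]$.
\item[(c)] If a junction $J$ meets at most three wires and all of them are tight, then the ends of their arcs in $J$ lie in one weak component of $N[J]$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $m_i$ be the number of arcs of $N$ on $E_i$. For $j\ge i+2$, both $C_{i+1}\cup\dots\cup C_j$ and its complement contain a source and a sink. So some arc enters this set and some arc leaves it, and $m_i+m_j\ge2$. The pairs $\{0,2\},\{2,4\},\{4,1\},\{1,3\},\{3,0\}$ form a $5$-cycle. Summing over them gives $\sum_im_i\ge5$, with equality only if all $m_i=1$. In that case the two arcs of each pair point the same way along the wire, and hence all five do.

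Order the columns of a tight wire in this direction. One of the last two contains a sink, and a path to it from a source of another wire crosses the first two columns. One of the first two contains a source, and a path from it to a sink of another wire crosses the last two columns. Thus the two arc ends in each column are connected inside the column. The terminal of the column has a demand with another wire, so it is connected inside the column to one of these ends. This proves (b).

The same two paths connect the outer ends of $e_0$ and $e_4$ to terminals of other wires, without using the columns of this wire. So in (c), each arc is connected inside $N[J]$ to another of the arcs at $J$. As there are at most three arcs, all lie in one component.
\end{proof}

\subsection{Equivalence with planar constraint satisfaction}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}(a)]
We may assume that the constraint graph is connected. Replace each variable by a cycle of eight copies of the same weight, joined by equality constraints. Impose each original constraint twice, between two consecutive copies of one variable and two consecutive copies of the other. Use each copy at most once, and follow a plane drawing. The new constraint graph $\Gamma$ is planar and $2$-edge-connected, and has maximum degree at most $3$.

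A set $X$ of copies yields a set of original variables of no larger weight, namely those with a copy in $X$. The total weight has grown by a factor of $8$. So it suffices to solve the new instance with $\delta=27\eps$. Let $\omega_x$ be the weight of a variable $x$ of $\Gamma$, and let $\Omega=\sum_x\omega_x$.

For each variable we create a junction without internal edges, whose vertices are the values of the variable. For each constraint $xy$ we create a wire between the junctions of $x$ and $y$. Its column $C_i$ consists of a terminal and one vertex $(p,i)$ for each pair $p=(a,b)$ allowed by the constraint. The terminal is adjacent to all other vertices of its column, and the links form the paths
\[
a,\ (p,1),\ (p,2),\ (p,3),\ (p,4),\ b .
\]
All edges of the wire have weight $\omega_x+\omega_y$. The instance has $O(m)$ terminals and $O(mq^2)$ vertices. Put $B=9\sum_{xy\in E(\Gamma)}(\omega_x+\omega_y)\le27\Omega$.

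A satisfying assignment selects one path in each wire. Orient these paths according to a strongly connected orientation of $\Gamma$, and attach each source and sink by one arc. This is a planar solution of cost $B$. Hence the assumed algorithm returns a solution $N$ of cost at most $(1+\eps)B$.

Each wire carries at least nine arcs of $N$: five on links by Lemma~\ref{lem:wire}(a), and one at each terminal. Let $X$ be the set of variables at the ends of wires carrying more than nine. Its weight is at most $\cost(N)-B\le27\eps\Omega$. A wire with exactly nine arcs is tight and has one arc inside each column. By Lemma~\ref{lem:wire}(b), its links form the path of a single allowed pair. By Lemma~\ref{lem:wire}(c), for $x\notin X$ all wires at $x$ end in the same value. These values satisfy all constraints that avoid $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}(b)]
Let $Q$ be a reduced planar network obtained from the cheapest planar solution by Lemma~\ref{lem:reduce}. Let $\Delta$ be the largest distance between the ends of a demand. We may assume $\Delta>0$. Then $\Delta\le\cost(Q)\le2k\Delta$, where the upper bound comes from a Steiner forest taken in both directions. Write $\hat x$ for $x$ rounded up to a multiple of $\eta=\delta\Delta/k$. For $u\in V(Q)$, let $t_u$ be a nearest terminal and let $r_u=\widehat{d(u,R)}$.

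We define an instance of $\delta$-CSP. For each ordered pair $(u,v)$ of neighbours in $\ud Q$ there is a variable of weight $r_u+r_v$, which we call a copy of $u$. Its domain is $\{u\}$ if $u\in R$, and $\{z\in V(G):d(z,t_u)\le r_u\}$ otherwise. The copies of $u$ are joined into a path of equality constraints, in the order given by a plane drawing. The values of $(u,v)$ and $(v,u)$ are required to have distance at most $\widehat{d(u,v)}$. The constraint graph is planar with maximum degree at most $3$, and giving each copy of $u$ the value $u$ satisfies all constraints. By Corollary~\ref{crl:sparse} and Lemma~\ref{lem:distance}, the total weight is at most $98\cost(Q)+48k\eta\le146\cost(Q)$.

Suppose we have a set $X$ and an assignment as required by $\delta$-CSP, and let $\omega(X)$ be the weight of $X$. Build a network as follows. For each edge $uv$ of $Q$, join the values of $(u,v)$ and $(v,u)$. For each equality constraint, join its two values by two parallel edges. Discard loops. This network is feasible, since the parallel edges can be oriented to connect the copies of each vertex strongly.

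Every value of a copy of $u$ lies within $2r_u$ of $u$. So a violated distance constraint adds at most $4(r_u+r_v)$ to the cost of the at most two edges $uv$ of $Q$. A violated equality constraint at $u$ costs at most $4r_u$. Each violated constraint has a variable in $X$, so the network costs at most
\[
\cost(Q)+24k\eta+12\,\omega(X)\le(1+O(\delta))\cost(Q).
\]

We do not know $Q$. However, the construction depends only on $Q$ as an abstract plane multigraph with labelled terminals, on the terminals $t_u$, and on the rounded distances. The number of possibilities for these data is bounded by a function of $k$ and $\delta$. We try them all, stop each run when it exceeds its time bound, and output the cheapest feasible network found.
\end{proof}

\subsection{A reduction from $\ell$-SUM}

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
Let $L_1,\dots,L_\ell$ be the lists, and assume $q\ge\ell$. Choose $p_1,\dots,p_\ell$ independently and uniformly among the first $q^{15}$ primes.

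We define a CSP with unit weights on the $\ell\times\ell$ grid. The variable in row $j$ and column $i$ takes values $(x_{ji},\sigma_{ji})\in L_i\times\mathbb Z_{p_j}$. In the first column we allow only values with $\sigma_{j1}\equiv x_{j1}$, and in the last only values with $\sigma_{j\ell}=0$. The vertical constraints are $x_{ji}=x_{j+1,i}$, and the horizontal constraints are $\sigma_{j,i+1}\equiv\sigma_{ji}+x_{j,i+1}\pmod{p_j}$. The domains have size $q^{O(1)}$.

Run the algorithm of Theorem~\ref{thm:equiv}(a), which has $\delta=216\eps=1/(2\ell)$, and stop it at its time bound. Accept if it returns a set $X$ of at most $\ell/2$ variables and an assignment satisfying all constraints that avoid $X$. If the lists contain a zero sum, then the CSP is satisfiable and we accept.

Suppose that there is no zero sum. If we accept, then the array $(x_{ji})$ has two properties:
\begin{enumerate}
\item[(i)] at most $\ell$ pairs of vertically adjacent entries differ;
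\item[(ii)] for at least $\ell/2$ rows $j$, the prime $p_j$ divides $\sum_ix_{ji}$.
\end{enumerate}
Property (i) does not involve the primes. An array with this property is determined by its first row and a list of at most $\ell$ changes. So there are at most $q^\ell(\ell^2q)^\ell\le q^{4\ell}$ such arrays.

Fix one of them. Each of its row sums is non-zero and at most $2^{2q}$ in absolute value, so it has at most $2q$ prime divisors. Thus $p_j$ divides the sum of row $j$ with probability at most $2q^{-14}\le q^{-13}$, independently for each $j$. Hence (ii) holds with probability at most $2^\ell q^{-13\ell/2}\le q^{-11\ell/2}$. By the union bound, we accept with probability at most $q^{-3\ell/2}\le1/8$.
\end{proof}

\subsection{W[1]-hardness for planar inputs}

To prove Theorem~\ref{thm:planar} we reduce from \textsc{Grid Tiling}, which is W[1]-hard for the parameter $\ell$~\cite[Theorem~14.28]{book}. We are given sets $S_{ij}\subseteq[q]\times[q]$ for $i,j\in[\ell]$. The question is whether there are $\alpha_1,\dots,\alpha_\ell,\beta_1,\dots,\beta_\ell\in[q]$ with $(\alpha_i,\beta_j)\in S_{ij}$ for all $i,j$. Put $A=q^2$, and note that the number $q\alpha-\beta\in\{0,\dots,A-1\}$ determines the pair $(\alpha,\beta)\in[q]\times[q]$.

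\paragraph{The graph.}
For each pair $i,j$ there are two \emph{grid junctions} $J^-_{ij}$ and $J^+_{ij}$. Each is a copy of the triangular grid on $\{0,\dots,A\}^2$, in which points differing by $(1,0)$, $(0,1)$ or $(1,1)$ are joined by an edge of weight $2$. There is one more junction, consisting of a single vertex $z$.

Each column is a path on vertices $0,1,\dots,A+1$ with edges of weight $1$, and its terminal is the vertex $0$. Each wire has a set of \emph{labels}. For each label $a$ it has a \emph{lane}: a path of five links that starts at a \emph{port} in $C_0$, visits the vertex $a+1$ of each column, and ends at a port in $C_5$. There are three types of wires.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l|l}
type & $C_0\to C_5$ & labels & ports in $C_0$ and $C_5$\\ \hline
horizontal & $J^+_{i-1,j}\to J^-_{ij}$ \ ($i\in[\ell+1]$, $j\in[\ell]$) & $y\in[q]$ & $(A,y)$, $(0,y)$\\
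vertical & $J^+_{i,j-1}\to J^-_{ij}$ \ ($i\in[\ell]$, $j\in[\ell+1]$) & $x\in\{q,2q,\dots,q^2\}$ & $(x,A)$, $(x,0)$\\
diagonal & $J^-_{ij}\to J^+_{ij}$ \ ($i,j\in[\ell]$) & $c=q\alpha-\beta$ for $(\alpha,\beta)\in S_{ij}$ & $(A,A-c)$, $(c,0)$
\end{tabular}
\end{center}
A junction with an index outside $[\ell]$ is read as $\{z\}$, with all its ports equal to $z$.

The graph is planar. Put the origin of $J^-_{ij}$ at $10A\cdot(2i+j,\,i+2j)$ and that of $J^+_{ij}$ at $10A\cdot(2i+j+1,\,i+2j+1)$. The wires between grid junctions then form a honeycomb. The lanes of each such wire are parallel segments ordered by label, and its columns can be drawn across them. The remaining wires lie in the outer face, where we place $z$.

\paragraph{The weights of the links.}
Associate with the horizontal, vertical and diagonal types the functions
\[
h_1(x,y)=2x-y,\qquad h_2(x,y)=2y-x,\qquad h_3(x,y)=-x-y,
\]
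which sum to zero. A port $p$ of a wire of type $\theta$ has \emph{charge} $h_\theta(p)$ in a junction $J^-_{ij}$, charge $-h_\theta(p)$ in a junction $J^+_{ij}$, and charge $0$ at $z$.

Let $w=O(\ell^2)$ be the number of wires, let $W=4A(5w+2)$, and let $(\lambda_0,\dots,\lambda_4)=(\frac12,1,1,1,\frac12)$. The link of lane $a$ in $E_i$ has weight $W-\lambda_i(a+1)$, plus the charge of its port if $i\in\{0,4\}$. Every link has weight at least $W-4A>0$.

\begin{claim}\label{clm:junction}
In a grid junction, take a horizontal, a vertical and a diagonal port, with labels $y$, $x$ and $c$. The weight of any connected subgraph containing them, plus their three charges, is non-negative. It can be zero only if $x-y=c$. In that case it is zero for the three straight paths from the ports to $(x,y)$.
\end{claim}
\begin{proof}
Consider a junction $J^-_{ij}$ with ports $p_1,p_2,p_3$. The subgraph contains edge-disjoint paths from the three ports to a common vertex $v$. One step, of weight $2$, raises $h_\theta$ by at most $2$. It does so exactly in the direction $(1,0)$ for $h_1$, $(0,1)$ for $h_2$, and $(-1,-1)$ for $h_3$. So the weight is at least
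\[
\sum_\theta\big(h_\theta(v)-h_\theta(p_\theta)\big)=-\sum_\theta h_\theta(p_\theta).
\]
The three paths attain this bound exactly when they are straight in these directions. Then $v=(x,y)$, and $v$ lies on the diagonal through $p_3$, which means $x-y=c$. For $J^+_{ij}$, use the functions $-h_\theta$ and the opposite directions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
The instance has polynomial size, $O(\ell^2)$ terminals and $O(\ell^4)$ demands. We show that it has a solution of cost at most $5wW$ if and only if the \textsc{Grid Tiling} instance is solvable.

Given a tiling, take the lanes with labels $\beta_j$, $q\alpha_i$ and $q\alpha_i-\beta_j$, oriented from $C_0$ to $C_5$. In each grid junction take the three straight paths, oriented so as to continue the lanes. Every chosen lane lies on a closed walk through $z$, so the result is strongly connected. Attach each terminal along its column, in the direction it needs. In each wire the column costs cancel the terms $\lambda_i(a+1)$, and in each grid junction the paths cancel the charges. The total cost is $5wW$.

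Conversely, let $N$ be a solution of cost at most $5wW$. Since $(5w+1)(W-4A)>5wW$, all wires are tight by Lemma~\ref{lem:wire}(a). Consider a wire whose arcs $e_0,\dots,e_4$ lie on the lanes $a_0,\dots,a_4$. By Lemma~\ref{lem:wire}(b), its column $C_i$ costs at least $\max(a_{i-1},a_i)+1$. Leaving aside the charges, the wire therefore costs at least
\[
5W-\sum_{i=0}^4\lambda_i(a_i+1)+\sum_{i=1}^4\big(\max(a_{i-1},a_i)+1\big)=5W+\frac12\sum_{i=1}^4|a_{i-1}-a_i|.
\]
By Lemma~\ref{lem:wire}(c) and Claim~\ref{clm:junction}, the cost inside each grid junction plus its charges is non-negative. So all these bounds hold with equality. Every wire uses a single lane, and $x-y=c$ holds in every grid junction.

The label $c$ of the diagonal wire of a cell encodes a pair $(\alpha,\beta)\in S_{ij}$. It forces the label $q\alpha$ on both vertical wires of the cell, and the label $\beta$ on both horizontal wires. Neighbouring cells share these wires. Hence $\alpha$ depends only on $i$ and $\beta$ only on $j$, and we obtain a tiling.
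\end{proof}

\section{Open Questions}\label{sec:open}

\begin{itemize}
\item Our lower bound on the exponent is relative to $\ell$-SUM and $\delta$-CSP. We do not derive a linear lower bound from FPT${}\ne{}$W[1]. Can $\delta$-CSP be solved in $f(m,\delta)q^{o(1/\delta)}$ time?
\item We have not shown that the factor $2^{O(k)}$ in Theorem~\ref{thm:scheme} is necessary. Can it be replaced by $2^{o(k)}$ for every fixed $\eps$?
\item The approximate kernel of~\cite{CFM} has size $k^{2^{O(1/\eps)}}$, and our method does not improve it. Is size $k^{\mathrm{poly}(1/\eps)}$ possible, even for \textsc{Steiner Tree}?
\item Does \bidsn{} on planar input graphs admit a polynomial-time approximation scheme?
\item Does Theorem~\ref{thm:scheme} extend to digraphs in which the weights of opposite arcs differ by a bounded factor?
\end{itemize}

\end{document}
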